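\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rd}{\dot{\mathcal{R}}_\Omega}

\title{Short proofs of the sharp estimates for the boundary torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Gonz\'alez and Ispizua proved three sharp geometric estimates for the best constant in the trace embedding $W^{1,2}(\Omega)\hookrightarrow L^1(\partial\Omega)$. We derive all three directly from the definition of this constant, including the equality cases and the sharpness statement. The proofs use no existence theory, duality or rearrangement. The upper bound for convex sets follows by completing a square, which also replaces its constant by the square root. We also give a short proof of the asymptotic theorem of the same authors, without Moser iteration and with a rate of convergence.
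\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
The torsional rigidity of a set measures the norm of the embedding $W^{1,2}_0(\Omega)\hookrightarrow L^1(\Omega)$. It can rarely be computed, and much classical work is devoted to bounding it by geometric quantities. Two standard sources of trial functions for this purpose are conformal transplantation, see P\'olya and Szeg\H{o} \cite{PS}, and the interior parallels of Makai \cite{Ma} and P\'olya \cite{Po}.

Brasco, Gonz\'alez and Ispizua \cite{BGI} carried this program over to the trace embedding into $L^1(\partial\Omega)$. A neighbouring line of research compares trace constants, or Robin eigenvalues with negative parameter, with those of the ball having the same perimeter, see \cite{AFK,BFNT,Ci}. It relies on finer properties of parallel sets, which will not be needed here.

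\subsection{The boundary torsional rigidity}
For $N\ge 2$, $\delta>0$ and a bounded Lipschitz open set $\Omega\subset\mathbb{R}^N$, the \emph{boundary $\delta$-torsional rigidity} of \cite{BGI} is
\begin{equation}
\label{def}
T(\Omega;\delta)=\sup_{\varphi\in W^{1,2}(\Omega)\setminus\{0\}}\frac{\displaystyle\left(\int_{\partial\Omega}\varphi\dH\right)^2}{\Q_\Omega(\varphi)},\qquad \mbox{where }\ \Q_\Omega(\varphi)=\int_\Omega\big(|\nabla\varphi|^2+\delta^2\varphi^2\big)\,dx.
\end{equation}

\subsection{Main results: geometric estimates}
The main results of \cite{BGI} are a lower bound on $T(\Omega;\delta)$ for planar simply connected sets, and a lower and an upper bound for convex sets. They are Theorems 5.4, 5.6 and 5.11 there, in the numbering of the arXiv version. We reprove them in full as Theorems \ref{thm:plane}, \ref{thm:lower} and \ref{thm:upper}. No result of \cite{BGI} is used. The original proofs are the only earlier ones we know, so we compare with them.

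Our main tool is the inequality
\begin{equation}
\label{intro}
T(\Omega;\delta)\le\int_{\partial\Omega}\frac{w}{\partial_\nu w}\dH,
\end{equation}
valid for positive solutions of $\Delta w=\delta^2w$ with positive normal derivative. The idea behind it is classical: it is Picone's identity \cite{Pi}, used in the manner of Barta \cite{Ba}. A one-dimensional version of the same completion of the square appears in \cite{AFK}, for Robin eigenvalues of spherical shells.

The proof of the \emph{upper bound} in \cite{BGI} goes through an unconstrained maximization problem, its dual problem, and a rearrangement argument on balls of dimensions $N$ and $N+2$. We keep their radial comparison function, but insert it in \eqref{intro} and bound the integrand pointwise. This is the whole proof, and it gives the square root of their constant. A few more lines give a constant independent of $\delta$, see Remark \ref{rem:better}.

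For the two \emph{lower bounds}, the trial functions are those of \cite{BGI} up to normalization, and the simplification lies in the rest of the argument. In the plane, we apply the monotonicity of circular means with the weight $w^2-1$ in place of $w^2$. This leaves an area deficit in the estimate, so one computation gives both the inequality and its equality case. Neither an optimal conformal map nor an Euler--Lagrange equation is needed. For convex sets, no auxiliary one-dimensional problem is needed, and sharpness follows from \eqref{intro} without solving the torsion problem on boxes.

The remaining theorem of that paper, \cite[Theorem 3.4]{BGI}, describes the limit $\delta\to0$. It is proved there by compactness and by a Moser iteration on the boundary. In Theorem \ref{thm:asymptotics} we subtract the expected limit first, after which a single power test function suffices.

\subsection{Plan of the paper}
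Section \ref{sec:2} contains the notation and the proof of \eqref{intro}. Section \ref{sec:3} treats the limit $\delta\to0$ and is not used afterwards. The ball is dealt with in Section \ref{sec:4}, and the three geometric estimates in Section \ref{sec:5}.

\section{Boundary torsional rigidity}
\label{sec:2}

\subsection{Notation}
We write $B_R(x_0)$ for open balls, $B_R=B_R(0)$ and $\omega_N=|B_1|$. The perimeter of $\Omega$ is $P(\Omega)=\mathcal{H}^{N-1}(\partial\Omega)$, the outer unit normal is $\nu$, and $\partial_\nu w=\langle\nabla w,\nu\rangle$. The distance to $\partial\Omega$ is $d_\Omega$, and $r_\Omega=\max_{\overline\Omega} d_\Omega$ is the inradius.

We need two elementary facts on bounded convex open sets. First,
\begin{equation}
\label{perimeter}
K\subset K'\quad\Longrightarrow\quad P(K)\le P(K'),
\end{equation}
because the nearest point projection on $\overline K$ is $1$-Lipschitz and maps $\partial K'$ onto $\partial K$. Second,
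\begin{equation}
\label{support}
B_r\subset K\quad\Longrightarrow\quad\langle x,\nu(x)\rangle\ge r\quad\mbox{ for a.\,e. }x\in\partial K,
\end{equation}
because the point $r\,\nu(x)\in\overline K$ lies in the supporting half-space at $x$.

\subsection{An upper bound by positive solutions}

\begin{lem}
\label{lem:picone}
Let $\Omega\subset\mathbb{R}^N$ be a bounded Lipschitz open set and $\delta>0$. Suppose that $w\in C^2(\mathbb{R}^N)$ is positive, solves $\Delta w=\delta^2w$, and satisfies $\partial_\nu w>0$ almost everywhere on $\partial\Omega$. Then \eqref{intro} holds.
\end{lem}

\begin{proof}
The field $X=\nabla w/w$ has $\mathrm{div}\,X=\delta^2-|X|^2$. For $\varphi\in W^{1,2}(\Omega)$, the Divergence Theorem applied to $\varphi^2X$ gives
\[
\int_{\partial\Omega}\varphi^2\,\frac{\partial_\nu w}{w}\dH=\Q_\Omega(\varphi)-\int_\Omega|\nabla\varphi-\varphi\,X|^2\,dx\le\Q_\Omega(\varphi).
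\]
Hence, by the Cauchy--Schwarz inequality,
\[
\left(\int_{\partial\Omega}\varphi\dH\right)^2\le\Q_\Omega(\varphi)\int_{\partial\Omega}\frac{w}{\partial_\nu w}\dH.\qedhere
\]
\end{proof}

\section{Asymptotics of the torsion function}
\label{sec:3}

Equip $W^{1,2}(\Omega)$ with the scalar product $\Q_\Omega(\cdot,\cdot)$ associated with $\Q_\Omega$. The \emph{boundary $\delta$-torsion function} $u_{\Omega,\delta}$ is the Riesz representative of the functional $\varphi\mapsto\int_{\partial\Omega}\varphi\dH$. Equivalently, it is the weak solution of $\Delta u=\delta^2u$ with $\partial_\nu u=1$. Since \eqref{def} is the squared norm of this functional,
\[
T(\Omega;\delta)=\Q_\Omega(u_{\Omega,\delta})=\int_{\partial\Omega}u_{\Omega,\delta}\dH.
\]

\begin{thm}
\label{thm:asymptotics}
Let $\Omega\subset\mathbb{R}^N$ be a connected bounded Lipschitz open set, and put $c=P(\Omega)/|\Omega|$. There is $C=C(\Omega)$ such that, for all $\delta>0$ and $2\le m<\infty$,
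\begin{equation}
\label{asy1}
\int_\Omega|\nabla u_{\Omega,\delta}|^2\,dx\le T(\Omega;\delta)-\frac{P(\Omega)^2}{\delta^2\,|\Omega|}\le C^2\,|\Omega|
\end{equation}
and
\begin{equation}
\label{asy2}
\|\delta^2u_{\Omega,\delta}-c\|_{L^m(\Omega)}\le\frac{C}{2}\,\sqrt{m-1}\;|\Omega|^{1/m}\,\delta.
\end{equation}
In particular, as $\delta\to0^+$ we have $\nabla(\delta^2u_{\Omega,\delta})\to0$ in $L^2$, $\delta^2u_{\Omega,\delta}\to c$ in $L^m$, and $\delta^2\,T(\Omega;\delta)\to P(\Omega)^2/|\Omega|$.
\end{thm}

\begin{proof}
Set $v=u_{\Omega,\delta}-c/\delta^2$, and let $\overline\varphi$ denote the mean of $\varphi$ over $\Omega$. For every $\varphi\in W^{1,2}(\Omega)$,
\begin{equation}
\label{eqv}
\Q_\Omega(v,\varphi)=\int_{\partial\Omega}(\varphi-\overline\varphi)\dH\le C\int_\Omega|\nabla\varphi|\,dx.
\end{equation}
The last step combines the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$ with the Poincar\'e inequality $\|\varphi-\overline\varphi\|_{L^1}\le C'\|\nabla\varphi\|_{L^1}$, see \cite{Leo}. The choice $\varphi=1$ shows that $\overline v=0$. The choice $\varphi=v$ then gives
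\[
T(\Omega;\delta)-\frac{P(\Omega)^2}{\delta^2\,|\Omega|}=\int_{\partial\Omega}v\dH=\Q_\Omega(v)\le C\,|\Omega|^{1/2}\,\Q_\Omega(v)^{1/2},
\]
which proves \eqref{asy1}.

Now let $v_k=\max\{-k,\min\{v,k\}\}$ and take $\varphi=|v_k|^{m-2}v_k$ in \eqref{eqv}. Since $v\,\varphi\ge|v_k|^m$ and $Ct-t^2\le C^2/4$,
\[
\delta^2\int_\Omega|v_k|^m\,dx\le(m-1)\int_\Omega|v_k|^{m-2}\big(C\,|\nabla v_k|-|\nabla v_k|^2\big)\,dx\le\frac{(m-1)\,C^2}{4}\int_\Omega|v_k|^{m-2}\,dx.
\]
H\"older's inequality turns this into $\delta\,\|v_k\|_{L^m(\Omega)}\le (C/2)\sqrt{m-1}\,|\Omega|^{1/m}$. Letting $k\to\infty$ yields \eqref{asy2}.
\end{proof}

\section{Exact value for balls}
\label{sec:4}

Let $I_\alpha(z)=\sum_{k\ge0}(z/2)^{2k+\alpha}/(k!\,\Gamma(k+\alpha+1))$ be the modified Bessel function, and set
\[
U(s)=s^{1-N/2}\,I_{N/2-1}(\delta s).
\]
Termwise differentiation gives the familiar identities
\begin{equation}
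\label{bessel}
U'(s)=\delta\,s^{1-N/2}\,I_{N/2}(\delta s),\qquad U''+\frac{N-1}{s}\,U'=\delta^2\,U.
\end{equation}
The function $U$ is a power series in $s^2$ with positive coefficients. Therefore
\begin{equation}
\label{increasing}
U(s),\quad U'(s)\quad\mbox{and}\quad U'(s)/s\quad\mbox{are positive and strictly increasing for }s>0,
\end{equation}
and $w(x)=U(|x|)$ is a smooth positive solution of $\Delta w=\delta^2w$ in $\mathbb{R}^N$.

\begin{lem}[Balls]
\label{lem:ball}
For $R,\delta>0$ and $w(x)=U(|x|)$, we have
\[
T(B_R;\delta)=\frac{P(B_R)^2\,U(R)^2}{\Q_{B_R}(w)}=P(B_R)\,\frac{U(R)}{U'(R)}.
\]
\end{lem}

\begin{proof}
Green's formula gives $\Q_{B_R}(w)=P(B_R)\,U(R)\,U'(R)$, so the last two expressions agree. The middle one is at most $T(B_R;\delta)$ by \eqref{def}, and the last one is at least $T(B_R;\delta)$ by Lemma \ref{lem:picone}.
\end{proof}

\section{Geometric estimates}
\label{sec:5}

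\subsection{Planar simply connected sets}
Let $\Omega\subset\mathbb{R}^2$ be bounded, open and simply connected, with boundary of class $C^{1,\alpha}$, $0<\alpha\le1$. By the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Pom}, every conformal bijection $f:B_1\to\Omega$ extends to a homeomorphism of the closures, and $f'$ extends continuously and without zeros. The \emph{boundary distortion radius} of \cite{BGI} is
\[
\Rd=\inf_f R_f,\qquad\mbox{where }\ R_f=\left(\frac{1}{2\pi}\int_{\partial B_1}|f'|^2\,d\mathcal{H}^1\right)^{1/2},
\]
the infimum being over all such maps. Since $P(\Omega)=\int_{\partial B_1}|f'|\,d\mathcal{H}^1\le2\pi R_f$, we have
\begin{equation}
\label{iso}
4\pi\,|\Omega|\le P(\Omega)^2\le4\pi^2\,\Rd^2.
\end{equation}
The first inequality is the classical isoperimetric inequality, which is an equality only for disks \cite{Os}.

\begin{thm}
\label{thm:plane}
For $\Omega\subset\mathbb{R}^2$ as above and every $\delta>0$,
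\begin{equation}
\label{plane}
T(\Omega;\delta)\ge\left(\frac{P(\Omega)}{2\pi}\right)^2\frac{T(B_{\Rd};\delta)}{\Rd^2},
\end{equation}
with equality exactly when $\Omega$ is a disk.
\end{thm}

\begin{proof}
Fix $f$, put $R=R_f$, and define $g:B_R\to\Omega$ by $g(z)=f(z/R)$. The subharmonic function $|g'|^2$ has mean $1$ on $\partial B_R$, hence mean at most $1$ on each smaller concentric circle. The function $w(z)=U(|z|)=I_0(\delta|z|)$ is radial and $w\ge1$. Thus $\varphi=w\circ g^{-1}\in W^{1,2}(\Omega)$ satisfies
\[
\int_\Omega(\varphi^2-1)\,dx=\int_{B_R}(w^2-1)\,|g'|^2\,dx\le\int_{B_R}(w^2-1)\,dx.
\]
The Dirichlet integrals of $\varphi$ and $w$ are equal, so $\Q_\Omega(\varphi)\le\Q_{B_R}(w)-\delta^2\,(\pi R^2-|\Omega|)$. As $\varphi=U(R)$ on $\partial\Omega$, we obtain from \eqref{def} and Lemma \ref{lem:ball}
\begin{equation}
\label{deficit}
\frac{P(\Omega)^2}{T(\Omega;\delta)}\le\frac{(2\pi R)^2}{T(B_R;\delta)}-\frac{\delta^2}{U(R)^2}\,\big(\pi R^2-|\Omega|\big).
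\end{equation}
The right-hand side is continuous in $R>0$, so \eqref{deficit} also holds for $R=\Rd$. By \eqref{iso}, the deficit $\pi\Rd^2-|\Omega|$ is non-negative, and it is positive unless $\Omega$ is a disk. This proves \eqref{plane}, with strict inequality when $\Omega$ is not a disk.

For a disk of radius $\varrho$, an affine map gives $\Rd\le\varrho$ and \eqref{iso} gives $\Rd\ge\varrho$. Hence \eqref{plane} is an equality.
\end{proof}

\subsection{Convex sets: lower bound}

\begin{thm}
\label{thm:lower}
For every bounded convex open set $\Omega\subset\mathbb{R}^N$ and every $\delta>0$,
\begin{equation}
\label{lower}
T(\Omega;\delta)>\frac{P(\Omega)}{\delta\,\tanh(\delta\,r_\Omega)}.
\end{equation}
The bound is sharp: the boxes $\Omega_n=(-n,n)^{N-1}\times(-1,1)$ satisfy
\[
\lim_{n\to\infty}\frac{T(\Omega_n;\delta)\,\tanh(\delta\,r_{\Omega_n})}{P(\Omega_n)}=\frac1\delta.
\]
\end{thm}

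\begin{proof}
Write $r=r_\Omega$. Since $d_\Omega$ is concave in $\Omega$, for $0<t<r$ the set $K_t=\{x\in\Omega:d_\Omega(x)>t\}$ is convex, with boundary $\{x\in\Omega: d_\Omega(x)=t\}$. A slightly dilated copy of $K_t$ still fits in $\Omega$, so $P(K_t)<P(\Omega)$ by \eqref{perimeter}. Take $\varphi=\cosh(\delta\,(r-d_\Omega))$. As $|\nabla d_\Omega|=1$ almost everywhere, the Coarea Formula gives
\[
\Q_\Omega(\varphi)=\delta^2\int_0^r\cosh\big(2\delta\,(r-t)\big)\,P(K_t)\,dt<\delta\,\sinh(\delta r)\,\cosh(\delta r)\,P(\Omega).
\]
Since $\varphi=\cosh(\delta r)$ on $\partial\Omega$, this proves \eqref{lower}.

For the boxes, fix $0<\beta<\delta$ and define $\varepsilon>0$ by $\beta^2+(N-1)\,\varepsilon^2=\delta^2$. Apply Lemma \ref{lem:picone} to
\[
w(x)=\cosh(\beta x_N)\prod_{i=1}^{N-1}\cosh(\varepsilon x_i).
\]
The quotient $\partial_\nu w/w$ equals $\beta\tanh\beta$ on the two faces $|x_N|=1$. It equals $\varepsilon\tanh(\varepsilon n)$ on the other faces, whose total area is at most $(N-1)\,P(\Omega_n)/n$. Together with \eqref{lower} and $r_{\Omega_n}=1$, this gives
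\[
\frac{1}{\delta\tanh\delta}<\frac{T(\Omega_n;\delta)}{P(\Omega_n)}\le\frac{1}{\beta\tanh\beta}+\frac{N-1}{n\,\varepsilon\tanh(\varepsilon n)}.
\]
Let $n\to\infty$ and then $\beta\to\delta$.
\end{proof}

\subsection{Convex sets: upper bound}
For a bounded convex open set $\Omega$, let $M(\Omega)=\{x\in\Omega:d_\Omega(x)=r_\Omega\}$. The \emph{proximal radius} of \cite{BGI} is
\[
L_\Omega=\inf\big\{R>0:\ \Omega\subset B_R(x_0)\mbox{ for some }x_0\in M(\Omega)\big\}.
\]
The infimum is attained, because $x_0\mapsto\max_{y\in\overline\Omega}|y-x_0|$ is continuous, $M(\Omega)$ is compact and $\Omega$ is open. After a translation, we can therefore assume from now on that
\begin{equation}
\label{between}
B_r\subset\Omega\subset B_L,\qquad\mbox{where }r=r_\Omega,\quad L=L_\Omega.
\end{equation}
In particular, $r=L$ if and only if $\Omega$ is a ball.

\begin{thm}
\label{thm:upper}
Let $\Omega\subset\mathbb{R}^N$ be a bounded convex open set, let $\delta>0$, and put
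\[
\kappa=\left(\frac{r_\Omega}{L_\Omega}\right)^{\frac{N-2}{2}}\frac{I_{N/2}(\delta\,L_\Omega)}{I_{N/2}(\delta\,r_\Omega)}.
\]
Then
\begin{equation}
\label{upper}
T(\Omega;\delta)\le\kappa\,T(B_{L_\Omega};\delta)\le\kappa^2\,T(B_{L_\Omega};\delta),
\end{equation}
and the first and last terms are equal exactly when $\Omega$ is a ball.
\end{thm}

The comparison of the first and last terms, with its equality case, is \cite[Theorem 5.11]{BGI}.

\begin{proof}
By \eqref{bessel}, we have $\kappa=U'(L)/U'(r)$. Let $w(x)=U(|x|)$. On $\partial\Omega$ we have $r\le|x|\le L$, so \eqref{increasing} and \eqref{support} give
\[
w\le U(L)\qquad\mbox{and}\qquad\partial_\nu w=\frac{U'(|x|)}{|x|}\,\langle x,\nu\rangle\ge U'(r).
\]
Using Lemma \ref{lem:picone}, then \eqref{perimeter}, then Lemma \ref{lem:ball}, we get
\[
T(\Omega;\delta)\le P(\Omega)\,\frac{U(L)}{U'(r)}\le P(B_L)\,\frac{U(L)}{U'(r)}=\kappa\,T(B_L;\delta).
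\]
If $\Omega$ is a ball, then $\Omega=B_L$ and $\kappa=1$, so all terms of \eqref{upper} coincide. Otherwise $r<L$, so $\kappa>1$ by \eqref{increasing} and the second inequality in \eqref{upper} is strict.
\end{proof}

\begin{rem}
\label{rem:better}
When $r<L$, the constant $\kappa$ grows exponentially with $\delta$. This loss can be avoided. Set $W(s)=U'(s)/s$, so that \eqref{bessel} reads $\delta^2\,U/W=N+s\,W'/W$. The function $t\mapsto W(e^t)$ is a sum of exponentials with positive coefficients, hence log-convex. Thus $s\,W'/W$ is non-decreasing, and so is $U/W$. On $\partial\Omega$ we then have
\[
\frac{w}{\partial_\nu w}=\frac{U(|x|)}{W(|x|)\,\langle x,\nu\rangle}\le\frac{U(L)}{r\,W(L)}=\frac Lr\,\frac{U(L)}{U'(L)},
\]
and Lemmas \ref{lem:picone} and \ref{lem:ball} give
\[
\frac{T(\Omega;\delta)}{P(\Omega)}\le\frac{L_\Omega}{r_\Omega}\,\frac{T(B_{L_\Omega};\delta)}{P(B_{L_\Omega})}.
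\]
This implies \eqref{upper}, since $P(\Omega)\le P(B_L)$ and $L/r\le\kappa$ by \eqref{increasing}.
\end{rem}

The following inequality is obtained in \cite[Corollary 5.12]{BGI} by letting $\delta\to0$ in the upper bound. It also has a direct proof.

\begin{cor}
Every bounded convex open set $\Omega\subset\mathbb{R}^N$ satisfies
\[
\frac{P(\Omega)^2}{|\Omega|}\le N^2\,\omega_N\left(\frac{L_\Omega}{r_\Omega}\right)^2L_\Omega^{N-2},
\]
with equality exactly for balls.
\end{cor}

\begin{proof}
Integrating \eqref{support} over $\partial\Omega$ gives the well-known bound $r\,P(\Omega)\le N\,|\Omega|$. Hence, by \eqref{between},
\[
\frac{P(\Omega)^2}{|\Omega|}\le\frac{N^2\,|\Omega|}{r^2}\le\frac{N^2\,|B_L|}{r^2},
\]
which is the claim. Both steps are equalities for a ball. Conversely, equality forces $|\Omega|=|B_L|$, and a convex open subset of $B_L$ with full measure is $B_L$ itself.
\end{proof}

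\end{document}
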